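\documentclass[a4paper,10pt]{article}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\by}{\mathbf y}
\newcommand{\bff}{\mathbf f}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\one}{\mathbf 1}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\bal}{\boldsymbol\alpha}
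\newcommand{\tA}{\widetilde{\mathbf A}}
\newcommand{\tc}{\widetilde{\mathbf c}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mom}[1]{\langle #1\rangle}
\renewcommand{\O}{\mathcal O}

\title{Unconditionally positive and conservative modified Patankar-Runge-Kutta discretizations of arbitrary order with a minimal number of stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modified Patankar-Runge-Kutta (MPRK) schemes integrate production-destruction systems in such a way that positivity and total mass are retained for every step size. Each stage costs one linear system, so the number of stages measures the work per step.

Kopecz and Meister characterized the third order schemes built on three-stage Runge-Kutta methods and reached third order with four stages. Arbitrary order $p$ has since been obtained by deferred correction, with about $p^2/2$ stages and with negative Runge-Kutta parameters. The least possible number of stages has remained open for $p\ge4$.

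We determine this number for every order. If the Patankar-weight denominators are smooth functions of earlier stage values, and negative accumulated rates are treated as transfers in the opposite direction, then order $p$ is possible if and only if there are at least $\lfloor (p+1)^2/4\rfloor$ stages. Up to order four this minimum is attained with non-negative parameters, which gives an optimal fourth order scheme with six stages. We also show that MPRK schemes with non-negative parameters exist for all orders, and that their minimal number of stages lies between two constant multiples of $p^3\log p$. The last lower bound holds for completely arbitrary denominators.
\end{abstract}

\section{Introduction}
Reaction networks and biogeochemical models describe quantities that are exchanged between several constituents and can never become negative. A time integrator for such a model should respect both facts, also for large steps. Linear methods can do so only with first order accuracy \cite{BC1978}. Patankar-type schemes avoid this barrier by solving several linear systems with solution-dependent matrices in each step. The subject of this paper is how many of these systems a given order requires.

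We study production-destruction systems (PDS)
\begin{equation}\label{eq:pds}
 \frac{dy_i}{dt}=f_i(\by)=\sum_{j=1}^N\bigl(p_{ij}(\by)-d_{ij}(\by)\bigr),\quad i=1,\dots,N,
\end{equation}
whose rates $p_{ij},d_{ij}\ge0$ are smooth, that is $C^\infty$, for $\by>0$. We write $\bp(\by)=(p_{ij}(\by))$ for the matrix of production rates. Inequalities, products, quotients, powers and logarithms of vectors are meant componentwise, and $\one$ is a vector of ones.

\begin{defn}
The PDS \eqref{eq:pds} is \textit{positive} if every solution with $\by(0)>0$ stays positive. It is \textit{fully conservative} if $p_{ij}=d_{ji}$ and $p_{ii}=0$ for all $i,j$.
\end{defn}

All PDS below are positive and fully conservative. A one-step method with step size $h$ is \textit{unconditionally positive and conservative} if $\by^n>0$ implies $\by^{n+1}>0$ and $\one^T\by^{n+1}=\one^T\by^n$ for every $h>0$. It has \textit{order} $p$ if
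\[
 \by^{n+1}=\by(h)+\O(h^{p+1}),\quad h\to0,
\]
for every PDS and every $\by^n>0$. Here and below, $\by(t)$ is the exact solution with $\by(0)=\by^n$.

It is convenient to regard the Runge-Kutta weights as the last row of the Runge-Kutta matrix, and $\by^{n+1}$ as the last stage value.

\begin{defn}\label{def:MPRK}
Let $\bA=(a_{k\nu})\in\R^{(s+1)\times(s+1)}$ be strictly lower triangular, with abscissae $c_k=\sum_\nu a_{k\nu}>0$ for $k\ge2$. Let $\delta\in\{0,1\}$, and put $\delta_k=\delta$ for $k\le s$ and $\delta_{s+1}=1$. An \textit{$s$-stage MPRK scheme} sets $\by^{(1)}=\by^n$, computes
\begin{subequations}\label{eq:MPRK}
\begin{gather}
 q^{(k)}_{ij}=\sum_{\nu<k}a_{k\nu}p_{ij}(\by^{(\nu)}),\qquad
 r^{(k)}_{ij}=\max\bigl(q^{(k)}_{ij},0\bigr)+\max\bigl(-q^{(k)}_{ji},0\bigr),\label{eq:rates}\\
 y_i^{(k)}=y_i^n+h\sum_{j=1}^N\biggl(r^{(k)}_{ij}\Bigl(1-\delta_k+\delta_k\frac{y_j^{(k)}}{\pi_j^{(k)}}\Bigr)-r^{(k)}_{ji}\frac{y_i^{(k)}}{\pi_i^{(k)}}\biggr)\label{eq:stage}
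\end{gather}
\end{subequations}
for $k=2,\dots,s+1$, and returns $\by^{n+1}=\by^{(s+1)}$. The \textit{Patankar-weight denominators} (PWDs) $\bpi^{(k)}$ are positive vectors which are available before $\by^{(k)}$ is computed.
\end{defn}

For $\bA\ge0$ we have $r^{(k)}_{ij}=q^{(k)}_{ij}$, and this is the definition of Kopecz and Meister \cite{KM2018a,KM2018b}. The condition $c_k>0$ is then no restriction, since a stage with $c_k=0$ merely repeats $\by^n$. For general $\bA$, formula \eqref{eq:rates} reads a negative accumulated rate as a transfer in the opposite direction. This interchange of production and destruction was proposed in \cite{KM2018a} and is used in \cite{OT2020}. There it is applied to each summand, whereas we apply it to the sum.

The matrix of the linear system \eqref{eq:stage} has non-positive off-diagonal entries. If $\delta_k=1$, its columns sum to one, and so it has a non-negative inverse. If $\delta_k=0$, it is diagonal with positive diagonal entries. Thus the following lemma from \cite{KM2018a} holds for Definition~\ref{def:MPRK} as well.

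\begin{lem}\label{lem:pos}
Every MPRK scheme is unconditionally positive and conservative. All stage values are positive, and $\one^T\by^{(k)}=\one^T\by^n$ whenever $\delta_k=1$.
\end{lem}

The accuracy depends on the PWDs, which are customarily formed from the stage values.

\begin{defn}\label{def:PWD}
The PWDs are \textit{stage-based} if $\bpi^{(k)}=\Pi_k(\by^{(1)},\dots,\by^{(k-1)})$, where the smooth maps $\Pi_k$ do not depend on $h$ or on the rates, commute with permutations of the constituents, and satisfy $\Pi_k(\one,\dots,\one)=\one$. They are of \textit{power type} if
\begin{equation}\label{eq:power}
 \bpi^{(k)}=\prod_{\nu<k}\bigl(\by^{(\nu)}\bigr)^{\alpha_{k\nu}},\qquad \sum_{\nu<k}\alpha_{k\nu}=1.
\end{equation}
\end{defn}

PWDs of power type are stage-based. An auxiliary Patankar step that only serves to produce a PWD is counted as a stage, so that $s$ is the number of linear systems per step.

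Burchard, Deleersnijder and Meister \cite{BDM2003} used the weighting of Patankar \cite{Patankar1980} to obtain orders one and two with one and two stages. Kopecz and Meister \cite{KM2018b} found necessary and sufficient conditions for third order, and satisfied them with the four-stage MPRK43 schemes. They asked whether three stages could suffice, and showed in \cite{KM2019} that this is impossible with PWDs of power type. Third order schemes in Shu-Osher form, which we do not consider, are given in \cite{HZS2019}.

\"Offner and Torlo \cite{OT2020} reached every order $p$ with the deferred correction schemes MPDeC. On Gauss-Lobatto nodes these need $(p-1)\lceil p/2\rceil+1$ stages, and they have negative parameters for $p\ge3$. Izgin, Ketcheson and Meister \cite{IKM2025} derived implicit order conditions for all $p$ and explicit ones for $p=4$. They constructed a fourth order scheme with $\bA\ge0$ and ten stages, and raised the problem of reducing this number.

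In the present paper we extend the existence theorem of \cite{KM2018b} and the barrier of \cite{KM2019} to all orders, with matching bounds. Theorem~\ref{thm:main} shows that the minimal number of stages with stage-based PWDs is exactly $\lfloor(p+1)^2/4\rfloor$. The first values are as follows.
\[
\begin{array}{l|cccccccc}
 \text{order }p&1&2&3&4&5&6&7&8\\\hline
 \text{MPDeC, Gauss-Lobatto nodes}&1&2&5&7&13&16&25&29\\
 \text{minimal number of stages}&1&2&4&6&9&12&16&20
\end{array}
\]
For $p\le4$ the minimum is attained with $\bA\ge0$. This cannot continue for all $p$. Theorem~\ref{thm:nonneg} shows that in the original class $\bA\ge0$ every order is possible, but that the minimal number of stages grows like $p^3\log p$, whatever PWDs are allowed.

Several ingredients have earlier sources. The linearization of MPRK schemes at a steady state is the basis of the stability theory in \cite{IKM2022}. In our setting it produces order conditions like those of W-methods \cite{SW1979}. Dimension counts for orthogonal spaces of stage vectors are used for weak stage order in \cite{BKSS2024}, and paired left and right spaces are used to construct explicit methods with few stages in \cite{HH2026}. Adding one node per sweep, as in the first half of our optimal schemes, is the idea of \cite{MT2024}. On its own it leads to about $3p^2/8$ stages. Sums of squares are the classical tool for tableaus with positive weights \cite{Kraaijevanger1991}, see also \cite{GGHLST2026} for recent stability barriers for non-negative tableaus. Positive quadrature on grids of mesh size $p^{-2}$ goes back at least to \cite{Wilson1970}.

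Section~\ref{sec:general} contains the sharp bound for stage-based PWDs and the six-stage scheme of order four. Section~\ref{sec:nonneg} treats non-negative parameters.

\section{MPRK schemes of arbitrary order}\label{sec:general}
Let $\be^T=(0,\dots,0,1)\in\R^{s+1}$ and $\bw^{(k)}=\by^{(k)}/\bpi^{(k)}$. Since $r^{(k)}_{ij}-r^{(k)}_{ji}=q^{(k)}_{ij}-q^{(k)}_{ji}$, the stage equation \eqref{eq:stage} is equivalent to
\begin{equation}\label{eq:split}
 y_i^{(k)}=y_i^n+h\sum_{\nu<k}a_{k\nu}f_i(\by^{(\nu)})
 +h\sum_{j=1}^N\Bigl(\delta_kr^{(k)}_{ij}\bigl(w^{(k)}_j-1\bigr)-r^{(k)}_{ji}\bigl(w^{(k)}_i-1\bigr)\Bigr).
\end{equation}

Necessary conditions for order $p$ will come from a family of PDS in which the Jacobian of $\bff$ and the size of the rates can be prescribed independently. Let $N=2(p+1)$ and $i'=i+p+1$ for $i=1,\dots,p+1$. Given any $\bJ\in\R^{(p+1)\times(p+1)}$ and any $\mu_1,\dots,\mu_{p+1}>0$, we set
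\begin{equation}\label{eq:test1}
 p_{ii'}(\by)=\mu_iy_{i'}e^{\ell_i},\quad p_{i'i}(\by)=\mu_iy_ie^{-\ell_i},\qquad
 \ell_i=u_i+\frac{(\bJ\bu)_i}{2\mu_i},\quad u_i=\frac{y_i-y_{i'}}2.
\end{equation}
All other production rates are zero, and $d_{ij}=p_{ji}$. Solutions are bounded and each destruction rate contains the destroyed constituent as a factor, so the PDS is positive. The vector $\one$ is a steady state, and differentiation gives
\begin{equation}\label{eq:jac}
 \bff'(\one)(\bv,-\bv)=(\bJ\bv,-\bJ\bv),\quad\bv\in\R^{p+1}.
\end{equation}

The first lemma states the conditions that these systems impose.

\begin{lem}\label{lem:words}
Let an $s$-stage MPRK scheme with stage-based PWDs have order $p$. Then there is a lower triangular matrix $\bG=(g_{k\nu})\in\R^{(s+1)\times(s+1)}$, with $g_{11}=0$ and $g_{kk}\ne0$ for $k\ge2$, such that every product $W$ of $j\le p$ factors from $\{\bA,\bG\}$ satisfies
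\begin{equation}\label{eq:words}
 \be^TW\one=\begin{cases}1/j!,&\text{if all factors are }\bA,\\0,&\text{otherwise.}\end{cases}
\end{equation}
\end{lem}
\begin{proof}
We apply the scheme to \eqref{eq:test1}. For $(\by^n,h)$ near $(\one,0)$, the rates $q^{(k)}_{ii'}$ and $q^{(k)}_{i'i}$ are close to $c_k\mu_i>0$ and all others vanish. Hence $\br^{(k)}=\bq^{(k)}$, and the stage values are smooth functions of $(\by^n,h)$. For $\by^n=\one$, induction on $k$ in \eqref{eq:split} gives $\by^{(k)}=\bpi^{(k)}=\one$.

At $(\one,\dots,\one)$, the Jacobian of $\Pi_k$ with respect to its $\nu$th argument commutes with all permutation matrices. It therefore has the form $\alpha_{k\nu}\mathbf I+\alpha'_{k\nu}\one\one^T$, and it acts on vectors $(\bv,-\bv)$ as multiplication by $\alpha_{k\nu}$. These numbers do not depend on $\bJ$ or on the $\mu_i$.

Now we differentiate \eqref{eq:split} with respect to $\by^n$ at $\one$, in the direction $(\bv,-\bv)$. Put $\bT=-\operatorname{diag}(\mu_i)$. By \eqref{eq:jac}, the derivative of $\by^{(k)}$ is $(\bU_k,-\bU_k)$, where $\bU_1=\bv$ and
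\[
 \bU_k=\bv+h\bJ\sum_{\nu<k}a_{k\nu}\bU_\nu+h(1+\delta_k)c_k\bT\Bigl(\bU_k-\sum_{\nu<k}\alpha_{k\nu}\bU_\nu\Bigr).
\]
We define $g_{kk}=(1+\delta_k)c_k$ and $g_{k\nu}=-g_{kk}\alpha_{k\nu}$ for $\nu<k$, and recall that $c_1=0$. Then $\bU=\one\otimes\bv+h(\bA\otimes\bJ+\bG\otimes\bT)\bU$. The Neumann series gives
\[
 \bU_{s+1}=\sum_{W}h^{|W|}\bigl(\be^TW(\bA,\bG)\one\bigr)W(\bJ,\bT)\bv,
\]
where $W$ runs through all words in two letters and $|W|$ is the length.

The Taylor coefficients of $\by^{n+1}$ and $\by(h)$ agree up to $h^p$ for all $\by^n$ near $\one$. Hence so do those of $\bU_{s+1}$ and $e^{h\bJ}\bv$, that is
\begin{equation}\label{eq:identity}
 \sum_{|W|=j}\bigl(\be^TW(\bA,\bG)\one\bigr)W(\bJ,\bT)=\frac{\bJ^j}{j!},\quad j\le p.
\end{equation}
This holds for all $\bJ$ and all diagonal $\bT$ with negative diagonal entries. By conjugation it holds on the open set of pairs for which $\bT$ has distinct negative eigenvalues. As a polynomial identity it therefore holds for all $\bJ$ and $\bT$.

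Finally, fix a word $W_0$ of length $j\le p$. For $i=1,\dots,j$ we put a one in position $(i,i+1)$ of $\bJ$ or of $\bT$, according to the $i$th letter of $W_0$, and set all other entries to zero. Among the words of length $j$, the entry $(1,j+1)$ of $W(\bJ,\bT)$ is one for $W=W_0$ and zero otherwise. So this entry of \eqref{eq:identity} is \eqref{eq:words}.
\end{proof}

The next lemma shows that these conditions cannot be met by small matrices.

\begin{lem}\label{lem:rank}
If $\bA$ is strictly lower triangular and $\bG$ has the properties stated in Lemma~\ref{lem:words}, then
\begin{equation}\label{eq:count}
 s\ge\sum_{j=1}^p\min(j,p+1-j)=\Bigl\lfloor\frac{(p+1)^2}4\Bigr\rfloor.
\end{equation}
\end{lem}
\begin{proof}
Let $X$ be the $s$-dimensional space of vectors in $\R^{s+1}$ with first component zero. The range of $\bA$ lies in $X$, and $\bG$ maps $X$ bijectively onto $X$. We define subspaces of $X$ by
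\[
 V_0=\{0\},\qquad V_j=\bG V_{j-1}+\operatorname{span}\{\bA\one,\dots,\bA^j\one\},\quad j=1,\dots,p.
\]
The space $V_j$ is spanned by vectors $W\one$ in which $W$ has at most $j$ factors. By \eqref{eq:words}, the map $\Lambda_j\bv=(\be^T\bA^i\bv)_{i=0,\dots,p-j}$ thus vanishes on $\bG V_{j-1}$.

Let $d=\min(j,p+1-j)$. For $0\le i<d$ and $1\le\nu\le d$ we have
\[
 \be^T\bA^i\bA^\nu\one=\frac1{(i+\nu)!}=\int_0^1\frac{(1-t)^i}{i!}\,\frac{t^{\nu-1}}{(\nu-1)!}\,dt.
\]
These are the $L^2$ inner products between two bases of the polynomials of degree less than $d$, so they form a regular matrix. Hence $\Lambda_j$ has rank at least $d$ on $V_j$, and
\[
 \dim V_j\ge\dim\bG V_{j-1}+d=\dim V_{j-1}+\min(j,p+1-j).
\]
Summation over $j$ and $\dim V_p\le s$ give \eqref{eq:count}.
\end{proof}

We turn to sufficient conditions. All schemes that we construct have $\delta=1$ and PWDs of power type. For a smooth function $g$ on the positive orthant, which may be vector or matrix valued, we introduce the errors
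\begin{gather*}
 \varphi_k(g)=\sum_{\nu<k}a_{k\nu}g(\by^{(\nu)})-\int_0^{c_k}g(\by(\theta h))\,d\theta,\\
 \eta_k=\log\bpi^{(k)}-\log\by(c_kh),\qquad \eps_k=\by^{(k)}-\by(c_kh).
\end{gather*}
With $\bpi^{(1)}=\by^n$, all three vanish for $k=1$. For a matrix $\br$ let $\mathcal L(\br)$ be given by $(\mathcal L(\br)\bw)_i=\sum_j(r_{ij}w_j-r_{ji}w_i)$. Subtracting the integral equation of the exact solution from \eqref{eq:split} yields
\begin{equation}\label{eq:error}
 \eps_k=h\varphi_k(\bff)+h\mathcal L(\br^{(k)})\bigl(\bw^{(k)}-\one\bigr).
\end{equation}

\begin{lem}\label{lem:local}
Let $\delta=1$, let the PWDs be of power type, and let $l\ge1$. Then $\eps_k=\O(h)$ for all $k$, and the following holds.
\begin{enumerate}
\item[(a)] If $\varphi_k(\bff)$ and $\eta_k$ are $\O(h^l)$, then $\eps_k=\O(h^{l+1})$.
\item[(b)] Suppose that
\[
 \sum_\nu a_{k\nu}c_\nu^i=\frac{c_k^{i+1}}{i+1},\quad\sum_\nu\alpha_{k\nu}c_\nu^i=c_k^i,\quad i=0,\dots,l-1,
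\]
and that $\eps_\nu=\O(h^l)$ whenever $a_{k\nu}\ne0$ or $\alpha_{k\nu}\ne0$. Then $\eta_k$ and all $\varphi_k(g)$ are $\O(h^l)$, and $\eps_k=\O(h^{l+1})$.
\end{enumerate}
\end{lem}
\begin{proof}
If all earlier stage values are $\by^n+\O(h)$, then $\br^{(k)}=\O(1)$ and $\bpi^{(k)}=\by^n+\O(h)$. By Lemma~\ref{lem:pos}, $\by^{(k)}$ is bounded, so \eqref{eq:stage} gives $\by^{(k)}=\by^n+\O(h)$. This proves the first claim by induction.

In case (a) we have $\bw^{(k)}-\one=\O(\|\eps_k\|+h^l)$. Then \eqref{eq:error} gives $\|\eps_k\|=\O(h\|\eps_k\|+h^{l+1})$, and the assertion follows.

In case (b), replacing $\by^{(\nu)}$ by $\by(c_\nu h)$ changes $\varphi_k(g)$ and $\eta_k$ by $\O(h^l)$. After this replacement, the Taylor terms of $g(\by(\theta h))$ and $\log\by(\theta h)$ of degree less than $l$ cancel by assumption. Now (a) applies.
\end{proof}

We now construct a scheme with $p$ levels, where level $l$ consists of $\min(l,p+1-l)$ stages. Let $m=\lceil p/2\rceil$. Let $0=x_0<x_1<\dots<x_m=1$ and $\beta_0,\dots,\beta_m>0$ be the nodes and weights of the Gauss-Lobatto rule, which is exact up to degree $2m-1\ge p-1$. The \textit{moments} of a family $v=(v_0,\dots,v_m)$ are
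\[
 \mom{v}_i=\sum_{j=0}^m\beta_jx_j^iv_j,\quad i\ge0,
\]
and $xv$ denotes the family $(x_jv_j)_j$.

\paragraph{Levels $l=1,\dots,m$.}
Level $l$ has $l$ stages with distinct positive abscissae. These are $x_1,\dots,x_m$ for $l=m$ and arbitrary for $l<m$. A stage $k$ of level $l$ uses only stage~1 and the $l-1$ stages of level $l-1$. If $\lambda_\nu$ are the Lagrange polynomials for these $l$ abscissae, we set
\begin{equation}\label{eq:lower}
 a_{k\nu}=\int_0^{c_k}\lambda_\nu(\theta)\,d\theta,\qquad\alpha_{k\nu}=\lambda_\nu(c_k).
\end{equation}

\paragraph{Levels $l=m+1,\dots,p$.}
From here on we do not try to improve all stage values. We only improve the value at $x_m=1$ and those moments that can still influence the result, and these become fewer from level to level.

After level $l\ge m$, each node $x_j$ has a current stage $k(l,j)$. We always take $k(l,0)=1$, and for $j\ge1$ we let $k(m,j)$ be the stage of level $m$ with abscissa $x_j$. Denote by $\ba^l_j$ and $\bal^l_j$ the rows of coefficients and exponents of stage $k(l,j)$, and by $\be^l_j$ the unit row vector with index $k(l,j)$. For $j=0$ we set $\ba^l_0=0$ and $\bal^l_0=\be^l_0$.

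Let $l>m$ and $d=p-l$, so that $d\le m-1$. Level $l$ introduces $d+1$ new stages $k(l,j)$, one for each $j\in\{1,\dots,d\}\cup\{m\}$. For all other $j$ we keep $k(l,j)=k(l-1,j)$. The new rows are defined by
\begin{subequations}\label{eq:upper}
\begin{align}
 \ba^l_m&=\mom{\be^{l-1}}_0,&\bal^l_m&=\be^{l-1}_m,\label{eq:upper1}\\
 \mom{\ba^l}_i&=\frac{\mom{\be^{l-1}}_0-\mom{\be^{l-1}}_{i+1}}{i+1},&\mom{x\bal^l}_i&=\mom{\be^{l-1}}_{i+1},\qquad i=0,\dots,d-1.\label{eq:upper2}
\end{align}
\end{subequations}
Equations \eqref{eq:upper2} are two scaled Vandermonde systems for the rows with $j=1,\dots,d$. They have unique solutions, which involve only stages of earlier levels.

By induction on $l$, the row $\ba^l_j$ has sum $x_j$ and the row $\bal^l_j$ has sum one. Indeed, these values solve the equations obtained by summing the entries in \eqref{eq:upper}, because $\mom{x}_i=\frac1{i+2}=\frac1{i+1}\bigl(1-\frac1{i+2}\bigr)$ for $i<d$. Thus \eqref{eq:power}, \eqref{eq:lower} and \eqref{eq:upper} define an MPRK scheme. Its last stage is $k(p,m)$, and its number of stages is the sum in \eqref{eq:count}.

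\medskip
To follow the errors through the levels, we say that a bounded family $v=v(h)$ is of \textit{type} $(a,b)$ if
\[
 \mom{v}_i=\O\bigl(h^{\min(a,\,b-i)}\bigr)\quad\text{for all }i\ge0.
\]
Sums of families of the same type are again of that type, and the following rules hold.
\begin{enumerate}
\item[(R1)] If $v_j=\O(h^a)$ for all $j$, then $v$ is of type $(a,b)$ for every $b$.
\item[(R2)] If $v$ is of type $(a,b)$, then $hv$ is of type $(a+1,b+1)$ and $hxv$ is of type $(a+1,b)$.
\item[(R3)] If $v$ is of type $(a,b)$ and $S(t)$ is a linear map depending smoothly on $t$, then $(S(x_jh)v_j)_j$ is of type $(a,b)$.
\end{enumerate}
The first two are immediate. For (R3), Taylor expansion of $S$ shows that the $i$th moment equals $\sum_{\nu<a}h^\nu S_\nu\mom{v}_{i+\nu}+\O(h^a)$, with fixed linear maps $S_\nu$.

We write $\varphi^l_j(g)$, $\eta^l_j$ and $\eps^l_j$ for the errors of stage $k(l,j)$.

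\begin{lem}\label{lem:moments}
For $l=m,\dots,p$ and every smooth $g$ the following holds.
\begin{enumerate}
\item[(i)] $\varphi^l_j(g)$ and $\eta^l_j$ are $\O(h^m)$ for all $j$, and $\O(h^l)$ for $j=m$.
\item[(ii)] The families $\varphi^l(g)$ and $x\eta^l$ are of type $(l,p-1)$.
\item[(iii)] $\eps^l_j$ is $\O(h^{m+1})$ for all $j$, and $\O(h^{l+1})$ for $j=m$. The family $\eps^l$ is of type $(l+1,p)$.
\end{enumerate}
\end{lem}
\begin{proof}
First we show that (i) and (ii) imply (iii) on the same level. The bounds for the individual $\eps^l_j$ follow from Lemma~\ref{lem:local}(a). Let $k=k(l,j)$. By (i) with $g=\bp$, the matrix $\bq^{(k)}$ differs by $\O(h^m)$ from the non-negative matrix $\int_0^{x_j}\bp(\by(\theta h))\,d\theta$. The map $\bq\mapsto\br$ in \eqref{eq:rates} is Lipschitz continuous and fixes non-negative matrices. Hence
\[
 \mathcal L(\br^{(k)})=x_j\bB(x_jh)+\O(h^m),\qquad \bB(t)=\int_0^1\mathcal L\bigl(\bp(\by(\theta t))\bigr)\,d\theta.
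\]
Furthermore,
\[
 \bw^{(k)}-\one=\Bigl(\one+\frac{\eps^l_j}{\by(x_jh)}\Bigr)\exp(-\eta^l_j)-\one=\frac{\eps^l_j}{\by(x_jh)}-\eta^l_j+\O(h^{2m}).
\]
Inserting both relations into \eqref{eq:error} gives
\[
 \eps^l_j=h\varphi^l_j(\bff)-h\bB(x_jh)x_j\eta^l_j+\O(h^{2m+1})+hx_j\bB(x_jh)\frac{\eps^l_j}{\by(x_jh)}.
\]
The first three terms on the right are of type $(l+1,p)$, by (ii), the rules and $2m\ge p\ge l$. If $\eps^l$ is of type $(a,p)$ with $a\le l$, then the last term is of type $(a+1,p)$, and hence so is $\eps^l$. Starting from $a=m+1$, we arrive at type $(l+1,p)$.

It remains to prove (i) and (ii), which we do by induction on $l$. For $l=m$ they follow from (R1) and from Lemma~\ref{lem:local}(b), applied successively to the levels $1,\dots,m$.

Let $l>m$ and $d=p-l$, and assume (i)--(iii) for $l-1$. The family
\[
 \Delta_j(g)=g\bigl(\by^{(k(l-1,j))}\bigr)-g(\by(x_jh))=g'(\by(x_jh))\eps^{l-1}_j+\O(h^{2m+2})
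\]
is of type $(l,p)$ by (R1) and (R3). In particular,
\begin{equation}\label{eq:Delta}
 \Delta_m(g)=\O(h^l),\qquad\mom{\Delta(g)}_i=\O(h^l),\quad i=0,\dots,d.
\end{equation}
Put $\gamma(\theta)=g(\by(\theta h))$ and $\Gamma(\theta)=\int_0^\theta\gamma$. We apply the equations for $\ba^l$ in \eqref{eq:upper} to the column $(g(\by^{(\nu)}))_\nu$ and obtain, for $i<d$,
\begin{align*}
 \varphi^l_m(g)&=\mom{\Delta(g)}_0+\Bigl(\sum_j\beta_j\gamma(x_j)-\Gamma(1)\Bigr),\\
 \mom{\varphi^l(g)}_i&=\frac{\mom{\Delta(g)}_0-\mom{\Delta(g)}_{i+1}}{i+1}
 +\sum_j\beta_j\Bigl(\frac{1-x_j^{i+1}}{i+1}\gamma(x_j)-x_j^i\Gamma(x_j)\Bigr).
\end{align*}
The quadrature error in the first line is $\O(h^{2m})$. The sum in the second line is the Gauss-Lobatto rule applied to the derivative of $(1-\theta^{i+1})\Gamma(\theta)/(i+1)$, and this derivative has integral zero for every $\gamma$. The term $h^\nu\theta^\nu$ in the Taylor expansion of $\gamma$ contributes a polynomial of degree $\nu+i+1$. The sum is therefore $\O(h^{2m-1-i})$, and $2m-1-i\ge p-d=l$.

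In the same way, the equations for $\bal^l$ applied to $(\log\by^{(\nu)})_\nu$ give
\[
 \eta^l_m=\Delta_m(\log),\qquad\mom{x\eta^l}_i=\mom{\Delta(\log)}_{i+1},\quad i<d.
\]
Let $v^l$ stand for either $\varphi^l(g)$ or $x\eta^l$. With \eqref{eq:Delta} we have shown that
\begin{equation}\label{eq:low}
 v^l_m=\O(h^l),\qquad\mom{v^l}_i=\O(h^l),\quad i<d.
\end{equation}
By the induction hypothesis, the same $d+1$ quantities formed with $v^{l-1}$ are $\O(h^{l-1})$. The difference $v^l_j-v^{l-1}_j$ vanishes unless $j\in\{1,\dots,d\}\cup\{m\}$. Inverting the Vandermonde matrix, we conclude that
\begin{equation}\label{eq:increment}
 v^l_j-v^{l-1}_j=\O(h^{l-1})\quad\text{for all }j.
\end{equation}
Since $l-1\ge m$, $\eta^l_0=0$ and $x_j>0$ for $j\ge1$, this and \eqref{eq:low} prove (i). For $i\ge d$ we have $p-1-i\le l-1$, so \eqref{eq:increment} and the type of $v^{l-1}$ give $\mom{v^l}_i=\O(h^{p-1-i})$. Together with \eqref{eq:low}, this is (ii).
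\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $p\ge1$. An $s$-stage MPRK scheme of order $p$ with stage-based PWDs exists if and only if
\[
 s\ge\Bigl\lfloor\frac{(p+1)^2}{4}\Bigr\rfloor.
\]
The minimum is attained by the scheme \eqref{eq:lower}, \eqref{eq:upper}, which has $\delta=1$ and PWDs of power type.
\end{thm}
\begin{proof}
Necessity follows from Lemmas~\ref{lem:words} and \ref{lem:rank}. The scheme \eqref{eq:lower}, \eqref{eq:upper} has exactly $\lfloor(p+1)^2/4\rfloor$ stages, and Lemma~\ref{lem:moments}(iii) gives $\by^{n+1}-\by(h)=\eps^p_m=\O(h^{p+1})$. Larger values of $s$ are obtained by adding unused stages.
\end{proof}

For $p=3$ the theorem shows that the MPRK43 schemes of \cite{KM2018b} are optimal among all schemes with stage-based PWDs, including those with negative parameters. Together with the schemes of \cite{BDM2003}, they attain the minimum with $\bA\ge0$ for $p\le3$. The same is possible for $p=4$.

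\begin{thm}\label{thm:six}
The six-stage MPRK scheme with $\delta=1$, the non-negative Butcher tableau
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
 0\\
 1&1\\
 1/3&5/18&1/18\\
 1&1/2&1/2&0\\
 1/2&1/8&0&3/8&0\\
 1&0&0&3/4&1/4&0\\\hline
 &1/6&0&0&0&2/3&1/6
\end{array}
\]
and the PWDs
\begin{align*}
 \bpi^{(2)}&=\by^{(1)},&\bpi^{(3)}&=(\by^{(1)})^{2/3}(\by^{(2)})^{1/3},&\bpi^{(4)}&=\by^{(2)},\\
 \bpi^{(5)}&=(\by^{(1)})^{-1/4}(\by^{(3)})^{9/8}(\by^{(4)})^{1/8},&\bpi^{(6)}&=\by^{(4)},&\bpi^{(7)}&=\by^{(6)}
\end{align*}
has order four. No scheme with stage-based PWDs and fewer stages has this order.
\end{thm}
\begin{proof}
The hypotheses of Lemma~\ref{lem:local}(b) hold for $k=2,3,4,5,6,7$ with $l=1,2,2,3,3,4$, respectively. Hence $\eps_7=\O(h^5)$. The second statement is Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}\label{rem:termwise}
The lower bound also holds if production and destruction are interchanged summand by summand, as in MPDeC. In that case
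\[
 r^{(k)}_{ij}=\sum_{\nu<k}\Bigl(\max(a_{k\nu},0)\,p_{ij}(\by^{(\nu)})+\max(-a_{k\nu},0)\,p_{ji}(\by^{(\nu)})\Bigr).
\]
Equation \eqref{eq:split} remains valid, and the proof of Lemma~\ref{lem:words} goes through with $g_{kk}=(1+\delta_k)\sum_\nu|a_{k\nu}|$.
\end{rem}

\begin{rem}
Some restriction on the PWDs is needed in Theorem~\ref{thm:main}. Let $\widehat\by^{(k)}=\by^n+h\sum_\nu a_{k\nu}\bff(\by^{(\nu)})$, and take the rate-dependent PWDs $\bpi^{(k)}=\max(\widehat\by^{(k)},\by^n/2)$, in the spirit of the predictor-corrector approach of \cite{NGSS2026}. For small $h$, equation \eqref{eq:split} is solved by $\by^{(k)}=\widehat\by^{(k)}$. The scheme then coincides with the explicit Runge-Kutta method and has the same order, for instance order three with three stages.
\end{rem}

\section{MPRK schemes with non-negative parameters}\label{sec:nonneg}
In this section $\bA\ge0$, and the PWDs may be any positive quantities. They may depend on $h$ and on the PDS in any way, and need not be continuous or bounded.

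We again start from a specific PDS. For a rooted tree $\tau$ let $|\tau|$ be the number of vertices, and let $C(\tau)$ be the list of trees that remain when the root is removed. Put $\tau!=|\tau|\prod_{\tau'\in C(\tau)}\tau'!$, where empty products equal one. The PDS has one constituent $y_0$ and one constituent $y_\tau$ for each tree with $|\tau|\le p$. Its only non-zero rates are
\begin{equation}\label{eq:test2}
 p_{\tau0}(\by)=d_{0\tau}(\by)=\chi(y_0)\prod_{\tau'\in C(\tau)}y_{\tau'}.
\end{equation}
Here $\chi\ge0$ is smooth, vanishes on $(0,1/4]$ and equals one on $[1/2,\infty)$, so the PDS is positive. It is a variant of Butcher's system for the independence of the order conditions, see \cite[Section~II.2]{HNW1993}. Since all mass comes from a single donor, the Patankar-weights only rescale the rows of $\bA$.

The first lemma extracts a long chain of positive quadrature rules from a scheme of high order.

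\begin{lem}\label{lem:chain}
Let an $s$-stage MPRK scheme with $\bA\ge0$ have order $p\ge16$, and put $L=\lfloor p/4\rfloor$ and $m=\lfloor p/8\rfloor$. Then there are sets $S_0=\{1\},S_1,\dots,S_{2L}\subset[0,\infty)$, whose union has at most $s+1$ elements, with the following property. For every $l<2L$ and every $c\in S_l$ there is a quadrature rule for $\int_0^c$ which has positive weights, has its nodes in $S_{l+1}$, and is exact up to degree $2m-2$.
\end{lem}
\begin{proof}
We apply the scheme to \eqref{eq:test2} with $\by^n=\one$. Define the non-negative, strictly lower triangular matrix $\tA=\tA(h)$ by
\[
 \widetilde a_{k\nu}=a_{k\nu}\,\chi\bigl(y_0^{(\nu)}\bigr)\bigl(1-\delta_k+\delta_kw_0^{(k)}\bigr),
\]
and put $\tc=\tA\one$. By \eqref{eq:stage}, the vectors $Y_\tau=(y_\tau^{(k)})_k$ satisfy $Y_\tau=\one+h\tA\prod_{\tau'\in C(\tau)}Y_{\tau'}$. Let $\Psi(\tau)=\tA\prod_{\tau'\in C(\tau)}\Psi(\tau')$. Induction on $|\tau|$ shows that
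\[
 Y_\tau=\one+\sum_\omega h^{|\omega|}\Psi(\omega),\qquad y_\tau(h)=1+\sum_\omega\frac{h^{|\omega|}}{\omega!}
\]
for small $h$, where $\omega$ runs through the connected sets of vertices of $\tau$ that contain the root. As the scheme has order $p$, a second induction gives $h^{|\tau|}(\be^T\Psi(\tau)-1/\tau!)=\O(h^{p+1})$. Thus
\begin{equation}\label{eq:trees}
 \be^T\Psi(\tau)\to1/\tau!\quad\text{as }h\to0,\qquad|\tau|\le p.
\end{equation}

In particular, $\be^T\tA^l\tc\to1/(l+1)!$ for $l<p$. Moreover,
\begin{equation}\label{eq:squares}
 \be^T\tA^l\bigl(\tA\tc^{\,j-1}-\tc^{\,j}/j\bigr)^2\to0\quad\text{for }l\ge0,\ j\ge1,\ l+2j\le p.
\end{equation}
For $l=0$ this follows from $\be^T\tA\tc^{\,j-1}\to1/j$ and $\be^T\tc\to1$. For $l\ge1$ we expand the square. The products $(\tA\tc^{\,j-1})^2$, $(\tA\tc^{\,j-1})\tc^{\,j}$ and $\tc^{\,2j}$, multiplied by $\be^T\tA^l$, belong to trees with $l+2j$ vertices. By \eqref{eq:trees} their limits are $\kappa/j^2$, $\kappa/j$ and $\kappa$, with $\kappa=(2j)!/(l+2j)!$. So the limit in \eqref{eq:squares} is $\kappa(1-2+1)/j^2=0$.

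We pass to a sequence $h\to0$ along which all $\widetilde a_{k\nu}$ and $\widetilde c_k$ have limits $a^*_{k\nu}$ and $c^*_k$ in $[0,\infty]$. Let
\[
 K_0=\{s+1\},\qquad K_{l+1}=\{\nu: a^*_{k\nu}>0\text{ for some }k\in K_l\},\qquad S_l=\{c^*_k:k\in K_l\}.
\]
For $k\in K_l$, the $k$th entry of the non-negative row $\be^T\tA^l$ stays away from zero. For $l\le2L$ this implies $c^*_k<\infty$, because $\be^T\tA^l\tc$ is bounded. Hence all $a^*_{k\nu}$ in row $k$ are finite. For $l<2L$ it implies, by \eqref{eq:squares} with $j=i+1\le2m$, that
\begin{equation}\label{eq:quad}
 \sum_\nu\widetilde a_{k\nu}\widetilde c_\nu^{\,i}\to\frac{(c^*_k)^{i+1}}{i+1},\quad i=0,\dots,2m-1.
\end{equation}
If $a^*_{k\nu}=0$ and $i\le2m-2$, then with $\vartheta=i/(2m-1)<1$ we have
\[
 \widetilde a_{k\nu}\widetilde c_\nu^{\,i}=\widetilde a_{k\nu}^{\,1-\vartheta}\bigl(\widetilde a_{k\nu}\widetilde c_\nu^{\,2m-1}\bigr)^{\vartheta}\to0,
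\]
since the bracket is bounded by \eqref{eq:quad}. All remaining indices $\nu$ lie in $K_{l+1}$. The limit of \eqref{eq:quad} for $i\le2m-2$ is therefore the required rule, with weights $a^*_{k\nu}$ and nodes $c^*_\nu$.
\end{proof}

The second lemma shows that such a chain must fill a long range of scales with a fine grid.

\begin{lem}\label{lem:grid}
There is an absolute constant $C>0$ such that, for all sufficiently large $p$, the union of any sets $S_l$ as in Lemma~\ref{lem:chain} has at least $Cp^3\log p$ elements.
\end{lem}
\begin{proof}
Let $\xi_1<\dots<\xi_m$ be the Gauss nodes on $[0,1]$. We recall the classical separation argument, which shows that a rule for $\int_0^1$ with positive weights that is exact up to degree $2m-2$ has a node in each interval $[\xi_i,\xi_{i+1}]$. Let $Q(x)=\prod_{j\ne i,i+1}(x-\xi_j)^2$. By Gauss quadrature, $(x-\xi_i)(x-\xi_{i+1})Q(x)$ has integral zero. If the rule had no node in $[\xi_i,\xi_{i+1}]$, this polynomial would be non-negative at all nodes, and hence zero there. Then $Q$ would vanish at all nodes, although its integral is positive.

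By the inequalities of Bruns \cite[Theorem~6.21.2]{Szego1975}, we have $\xi_i=\sin^2\psi_i$ with
\[
 \frac{(i-1/2)\pi}{2m+1}\le\psi_i\le\frac{i\pi}{2m+1}.
\]
So each closed interval $I\subset[0,\pi/2]$ of length $\varrho=3\pi/(2m+1)$ contains two consecutive $\psi_i$. After scaling, we obtain the following statement.
\begin{quote}
$(*)$ If $l<2L$ and $0<c\in S_l$, then for every such $I$ the set $S_{l+1}$ contains a point $c\sin^2\psi$ with $\psi\in I$. By reflection of $I$, it also contains a point $c\cos^2\psi$ with $\psi\in I$.
\end{quote}

Let $p$ be so large that $32\varrho\le1/2$ and $\log_2(1/\varrho)\le L$. We fix $t\in[(4\varrho^2)^L,1]$ and approach $t$ from above, starting at $c=1\in S_0$ and using $(*)$ in each step.

As long as $c>4t$, let $\lambda=\max(\varrho^2,t/c)<1/4$, and let $I$ have the left end point $\arcsin\sqrt\lambda$. Then $(*)$ provides a point $c'$ with $\lambda c\le c'\le(\sqrt\lambda+\varrho)^2c\le4\lambda c$. Thus $t\le c'\le\max(4\varrho^2c,4t)$. After at most $L$ steps we reach a point $c\in[t,4t]$.

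Now write $t/c=\cos^2\vartheta$ with $0\le\vartheta\le\pi/3$. As long as $\sin\vartheta>32\varrho$, we use $(*)$ to find $c'=c\cos^2\psi$ with $\psi\in[\vartheta-\varrho,\vartheta]$. Then $t\le c'\le c$, and the new angle $\vartheta'$ satisfies
\[
 \sin^2\vartheta'=1-\frac{\cos^2\vartheta}{\cos^2\psi}=\frac{\sin(\vartheta-\psi)\sin(\vartheta+\psi)}{\cos^2\psi}\le8\varrho\sin\vartheta\le\frac14\sin^2\vartheta.
\]
After at most $\log_2(1/\varrho)\le L$ further steps we have $\sin\vartheta\le32\varrho$.

Hence every $t\in[(4\varrho^2)^L,1]$ lies in an interval $[(1-1024\varrho^2)c,c]$ with $c$ in the union of the $S_l$. Comparing lengths on a logarithmic scale, we see that the union has at least
\[
 \frac{L\log(4\varrho^2)}{\log(1-1024\varrho^2)}
\]
elements. Since $L\sim p/4$ and $\varrho\sim12\pi/p$, the claim follows.
\end{proof}

The proof suggests placing the abscissae on a geometric grid with relative spacing of order $p^{-2}$. The next theorem shows that this indeed gives the optimal rate.

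\begin{thm}\label{thm:nonneg}
There are absolute constants $C_1,C_2>0$ such that the following holds for all $p\ge2$.
\begin{enumerate}
\item[(a)] Every MPRK scheme of order $p$ with $\bA\ge0$ has at least $C_1p^3\log p$ stages, for either value of $\delta$ and for any PWDs.
\item[(b)] There is an MPRK scheme of order $p$ with $\bA\ge0$, $\delta=1$ and PWDs of power type which has at most $C_2p^3\log p$ stages.
\end{enumerate}
\end{thm}
\begin{proof}
For large $p$, part (a) follows from Lemmas~\ref{lem:chain} and \ref{lem:grid}. The finitely many remaining orders are covered by decreasing $C_1$.

For (b) we use the Markov inequality in $L^1$ due to Hille, Szeg\H{o} and Tamarkin \cite{HST1937}. It provides an absolute constant $K\ge1$ such that
\[
 \int_0^1|Q'|\le Kp^2\int_0^1|Q|
\]
for all polynomials $Q$ of degree less than $p$. We put
\[
 \zeta=\frac1{2Kp^2},\qquad\rho=1-\zeta,\qquad M=\Bigl\lceil\frac1\zeta\log\frac1\zeta\Bigr\rceil.
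\]
Then $\rho^M\le\zeta$ and $M\ge p$. The nodes $0,\rho^M,\rho^{M-1},\dots,\rho$ are the left end points of a partition of $[0,1]$ into cells of length at most $\zeta$.

Suppose that $Q$ has degree less than $p$ and is non-negative at these nodes. On each cell, its negative part $Q^-$ is bounded by the integral of $|Q'|$ over the cell. Hence $\int_0^1Q^-\le\zeta\int_0^1|Q'|\le\frac12\int_0^1|Q|$, which means $\int_0^1Q\ge0$. By Farkas' lemma there are weights $\omega_0,\dots,\omega_M\ge0$ with
\[
 \int_0^1Q=\omega_0Q(0)+\sum_{j=1}^M\omega_jQ(\rho^j)\quad\text{whenever }\deg Q<p.
\]
Let $\lambda_0,\lambda_1,\dots,\lambda_{p-1}$ be the Lagrange polynomials for the nodes $0,\rho,\dots,\rho^{p-1}$.

We take $s=(p-1)M+1$ and $c_k=\rho^{s+1-k}$ for $k=2,\dots,s+1$. For $2\le k\le M+1$ we set $a_{k1}=c_k$ and $\alpha_{k1}=1$. For $k\ge M+2$ we set
\begin{align*}
 a_{k1}&=c_k\omega_0,&a_{k,k-j}&=c_k\omega_j,\quad j=1,\dots,M,\\
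 \alpha_{k1}&=\lambda_0(1),&\alpha_{k,k-j}&=\lambda_j(1),\quad j=1,\dots,p-1.
\end{align*}
All other parameters are zero. Since $c_{k-j}=c_k\rho^j$, the equations in Lemma~\ref{lem:local}(b) hold with $l=p$ for $k\ge M+2$, and with $l=1$ for all $k\ge2$. Stage $k$ uses only stage~1 and the stages $k-M,\dots,k-1$. Induction on $l$ therefore gives
\[
 \eps_k=\O(h^{l+1})\quad\text{for }k\ge(l-1)M+2,\quad l=1,\dots,p.
\]
For $l=p$ and $k=s+1$ this is order $p$. Finally, $M$ is bounded by a constant multiple of $p^2\log p$.
\end{proof}

\begin{rem}
The same two bounds hold for ordinary explicit Runge-Kutta methods with non-negative Butcher tableaus. Such a method of order $p$ satisfies \eqref{eq:trees} with $\tA=\bA$, which is all that the lower bound uses. The proof of (b) remains valid when the last term in \eqref{eq:error} is absent.
\end{rem}

\section{Summary and Outlook}
We have determined the number of linear systems that an MPRK scheme of order $p$ has to solve in each step. With stage-based PWDs it is exactly $\lfloor(p+1)^2/4\rfloor$, and optimal schemes are given explicitly for every $p$. Up to order four no negative parameters are needed. For large $p$ they are indispensable for reaching this count, since non-negative parameters raise the minimal number of stages to the order of $p^3\log p$.

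Some questions remain open. We have not optimized the constants in Theorem~\ref{thm:nonneg}, and we do not know the exact minimum for $\bA\ge0$ and $p\ge5$. For the summand-wise treatment of negative parameters in Remark~\ref{rem:termwise}, we have proved only the lower bound when $p\ge5$. Our results concern the order of accuracy for positive data. The stability of the new schemes, their behavior for vanishing initial values \cite{TOR2022} and their performance in numerical experiments have not been investigated here.

\end{document}
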